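\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\title{Sharp Bounds for Causal Mediation with a Post-treatment Confounder when the Cross-world Assumptions Hold Only Approximately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the natural direct effect (NDE) and natural indirect effect (NIE) can move when the assumptions that identify them under post-treatment confounding fail by specified amounts. \citet{bae} identify these effects from mediator ignorability, a cross-world independence between the mediator and the confounder, and a Gaussian copula. We relax all three at once, using one likelihood ratio bound and three information bounds. For a continuous mediator, with confounders and mediators of any dimension, the identified set is a closed interval. Its endpoints are given by a G-formula in which conditional means are replaced by exponential means, followed by a convex minimization. The earlier identification theorem is the case of no violation. For a mediator with atoms the interval remains valid and we give an exact variational formula, but we show that deciding whether the interval is sharp is NP-hard. A normal model is solved explicitly.
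\end{abstract}

\section{Introduction}

Investigators in the health and social sciences often want to know how much of a treatment effect passes through an intermediate variable. The NDE and NIE \citep{rg,pearl} formalize this question. Both involve the outcome under treatment with the mediator held at its value under control, and no experiment reveals that outcome. Their identification therefore rests on assumptions that link two treatment conditions \citep{imai}.

When the treatment affects a confounder of the mediator and the outcome, even independent structural errors do not identify the natural effects \citep{avin}. Identification can be restored by monotonicity of a binary confounder or by the absence of an interaction \citep{tv}. \citet{hong} instead extend sequential ignorability and join the two potential confounders by a Gaussian copula. \citet[Theorem 3.2]{bae} derive a G-formula from these assumptions and evaluate it under an enriched Dirichlet process mixture (EDPM), and \citet{zd} add a semiparametric correction. These analyses vary the copula correlation but take the two independence assumptions to be exact. \citet{bae} list sensitivity to those two assumptions as future work.

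Recently, \citet{lb} removed the copula and obtained sharp bounds by optimal transport, extending the linear program of \citet{miles}. These bounds on natural effects keep the cross-world independences. At the other extreme, \citet{rr} and \citet{miles} discard cross-world independence entirely and give bounds for discrete mediators. Without a post-treatment confounder, \citet{dv} and \citet{ol} bound the bias from unmeasured mediator-outcome confounding. The bounds of \citet{ol} are sharp at each mediator value, and the authors note that a latent structural model may impose further compatibility restrictions across values. We know of no sharp result for a post-treatment confounder in which the independence assumptions are allowed to fail by limited amounts.

Here, we give such a result. Each untestable assumption of \citet{bae} is replaced by a bound on the size of its violation. For a continuous mediator we find all distributions of the cross-world outcome that are compatible with the data (Theorem \ref{thm:law}) and the exact identified set for the NDE and NIE (Theorem \ref{thm:main}). Theorem \ref{thm:law} contains the G-formula of \citet{bae} and the optimal transport bounds as special cases. The main difficulty is sharpness. One latent variable must produce the worst selection at all mediator values together, while the mediator probabilities still sum to one for every value of that variable. We show that this is always possible for a continuous mediator. For a discrete mediator it can fail, and deciding whether it does is NP-hard.

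Several of our tools are borrowed. The likelihood ratio bound and its extremal distributions come from the marginal sensitivity model \citep{tan,dg,frauen}. Divergence neighborhoods and their duals are used for other sensitivity problems by \citet{jin} and \citet{cc}. Exponential tilting under marginal constraints is classical \citep{csiszar}, and \citet{lb} use it to regularize their transport problem. The summation constraint above is a form of joint mixability \citep{ww}. Our solution of it is a purification argument in the spirit of \citet{dww}, built on the theorem of \citet{hr}.

Section \ref{sec:def} defines the causal effects and the observed data distribution. Section \ref{sec:id} states the assumptions and proves the results. Section \ref{sec:post} explains how the bounds are evaluated from posterior samples, and Section \ref{sec:normal} solves a normal model. Section \ref{sec:disc} discusses what remains open.

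\section{Definition of Causal Effects and the Observed Data Distribution}\label{sec:def}

We observe a binary treatment $Z$, baseline confounders $C$, a post-treatment confounder $V$, a mediator $M$ and a real outcome $Y$. The variables $C$, $V$ and $M$ take values in standard Borel spaces, so each may be a vector. The potential values are $V_z$, $M_z$ and $Y_{z,m}$, and $(V,M,Y)=(V_Z,M_Z,Y_{Z,M_Z})$. We take $Y_{0,M_0}$ and $Y_{1,M_1}$ to be integrable. With $\theta=\E[Y_{1,M_0}]$,
\[
\mathrm{NIE}=\E[Y_{1,M_1}]-\theta,\qquad \mathrm{NDE}=\theta-\E[Y_{0,M_0}].
\]
Ignorable treatment assignment identifies the two single-world means, so it is enough to study $\theta$. Effects conditional on $C=c$ are obtained by applying the results within that stratum.

Write $A=(V_1,C)$ and $B=(V_0,C)$. We represent the treated response curve as
\[
Y_{1,m}=y(m,A,\varepsilon),
\]
where $y$ is Borel and $\varepsilon$ is a standard Borel random element that collects the unmeasured causes of the outcome. It may depend on $A$, and it may be the curve itself.

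\subsection{The observed data distribution}

We impose no model on the observed data. Assume $0<\Pp(Z=1\mid C)<1$. With $a=(v,c)$ and $b=(v',c)$, factor the two standardized arms as
\begin{align*}
P_1(da,dm,dy)&=\Pp(dc)\,\Pp(dv,dm,dy\mid Z=1,c)=P_A(da)\,G_1(dm\mid a)\,F_{a,m}(dy),\\
P_0(db,dm)&=\Pp(dc)\,\Pp(dv',dm\mid Z=0,c)=P_B(db)\,G_0(dm\mid b).
\end{align*}
Throughout we assume the overlap condition
\begin{equation}\label{eq:overlap}
G_0(\cdot\mid v',c)\ll G_1(\cdot\mid v,c)\quad\text{for all }v,v',c.
\end{equation}
The mediator is called \emph{continuous} if every $G_1(\cdot\mid a)$ is nonatomic.

We write $\mu\otimes K$ for a law extended by a kernel, subscripts for marginals, and $F^{-1}$ for a quantile function (set to zero at $0$ and $1$). The symbols $\KL$ and $I$ denote Kullback--Leibler divergence and mutual information. We use the chain rule, joint convexity and data processing for $\KL$, together with the entropy inequality $\int f\,d\mu\le\KL(\mu\|\nu)+\log\int e^f d\nu$.

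\section{Assumptions and Sharp Bounds on Causal Effects}\label{sec:id}

Fix a reference coupling $\pi_0(da,db)$ of $P_A$ and $P_B$ under which the two copies of $C$ agree. In \citet{bae} it is the Gaussian copula with correlation $\rho$ given $C$, but any choice is allowed. Their assumptions (2), (3) and (4), in the direction needed for $\theta$, read
\[
\varepsilon\indep(M_0,M_1)\mid A,\qquad M_0\indep V_1\mid B,\qquad (A,B)\sim\pi_0.
\]
They state the first of these separately for each $Y_{1,m}$. For a continuous mediator some joint formulation such as ours is needed, because of a null set problem of the kind studied by \citet{gr}. Indeed, if $M_0$ is nonatomic and $M_0\ne M_1$ almost surely, adding $1\{m=M_0\}$ to $Y_{1,m}$ preserves the data and every statement about a fixed $m$, yet increases $\theta$ by one.

Let $\Gamma\in[1,\infty)$, $\delta_2,\delta_3\in[0,\infty)$ and $\delta_4\in[0,\infty]$. We assume the following.
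\begin{enumerate}[leftmargin=3em]
\item[(S1)] \textit{Ignorable treatment assignment:}
\[
(V_0,V_1,M_0,M_1,\varepsilon,Y_{0,M_0})\indep Z\mid C.
\]
This holds in a randomized trial, and we do not relax it.

\item[(S2a)] \textit{Bounded mediator-outcome confounding under treatment:} for every Borel set $E$,
\[
\Gamma^{-1}\Pp(M_1\in E\mid A)\le\Pp(M_1\in E\mid A,\varepsilon)\le\Gamma\,\Pp(M_1\in E\mid A).
\]
This allows unmeasured common causes of the observed mediator and outcome.

\item[(S2b)] \textit{Bounded cross-world dependence between mediator and outcome:}
\[
I(\varepsilon;M_0\mid A)\le\delta_2.
\]
For jointly normal variables, this says that $\varepsilon$ explains at most a fraction $1-e^{-2\delta_2}$ of the variance of $M_0$ left unexplained by $A$.

\item[(S3)] \textit{Bounded cross-world dependence between mediator and confounder:}
\[
I(M_0;V_1\mid B)\le\delta_3.
\]
This allows unmeasured common causes of $M_0$ and $V_1$.

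\item[(S4)] \textit{Bounded departure from the reference copula:}
\[
\KL\bigl(\mathrm{law}(A,B)\,\|\,\pi_0\bigr)\le\delta_4.
\]
The true copula may vary with $C$ and need not be Gaussian. The value $\delta_4=\infty$ removes the copula assumption.
\end{enumerate}
A causal model is \emph{compatible} if it satisfies (S1)--(S4) and reproduces the observed distribution. The \emph{identified set} is the set of values of $\theta$ in compatible models.

\subsection{The compatible distributions}

Let $\cR$ be the set of laws $R(da,db,dm)$ under which the two copies of $C$ agree and
\[
R_A=P_A,\qquad R_{BM}=P_0,\qquad \KL(R\,\|\,R_{AB}\otimes G_0)\le\delta_3,\qquad \KL(R_{AB}\,\|\,\pi_0)\le\delta_4.
\]
Write $r_a(dm)$ for the law of the mediator given $a$ under $R$. Since $\delta_3<\infty$, \eqref{eq:overlap} gives $R_{AM}\ll P_A\otimes G_1$. Let $\cH$ be the set of kernels $H_{a,m}(dy)$ with
\[
\Gamma^{-1}H_{a,m}\le F_{a,m}\le\Gamma H_{a,m}\quad\text{as measures, for }P_A\otimes G_1\text{-almost every }(a,m).
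\]
For a further kernel $K_{a,m}(dy)$, call $(R,K,H)$ \emph{feasible} if $R\in\cR$, $H\in\cH$ and
\begin{equation}\label{eq:feas}
\int\KL(K_{a,m}\,\|\,H_{a,m})\,dR\le\delta_2.
\end{equation}
Feasibility does not refer to the joint law of the response curve. The next lemma supplies that joint law.

\begin{lemma}\label{lem:balance}
Let $\nu_a(dm)$ be a kernel of nonatomic probability measures. Let $\ell(a,m,u)\in\mathbb R^2$ be Borel, with $\iint_0^1|\ell|\,du\,\nu_a(dm)<\infty$ for each $a$. Let $\xi=(\xi_1,\xi_2,\dots)$ be independent fair signs. There is a Borel map $U(a,m,\xi)$ that is uniform on $[0,1]$ for each fixed $(a,m)$ and satisfies, for each $a$,
\begin{equation}\label{eq:balance}
\int\ell\bigl(a,m,U(a,m,\xi)\bigr)\,\nu_a(dm)=\iint_0^1\ell(a,m,u)\,du\,\nu_a(dm)\quad\text{almost surely.}
\end{equation}
\end{lemma}

\begin{proof}
Identify the mediator space with a Borel subset of $[0,1)$. Set $\ell(a,m,\cdot)=0$ where it is not integrable in $u$; this concerns a $\nu_a$-null set of $m$.

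We first recall the argument for the Hobby--Rice theorem. For $x$ on the unit sphere in $\mathbb R^3$, cut $[0,1)$ into consecutive half-open intervals of lengths $x_1^2,x_2^2,x_3^2$, and let $s_x$ equal the sign of $x_i$ on the $i$th interval. If $f$ is $\nu_a$-integrable with values in $\mathbb R^2$, then $x\mapsto\int s_xf\,d\nu_a$ is odd, and it is continuous because $\nu_a$ is nonatomic. By the Borsuk--Ulam theorem it has a zero. If $f$ is jointly Borel in $m$ and a parameter, the zero can be chosen as a Borel function of $a$ and that parameter. This follows from the measurable maximum theorem \citep[Theorem 18.19]{ab}, by which a function that is measurable in a parameter and continuous on a compact metric space has a measurable maximizer.

We now construct nested dyadic intervals $J_k(m)$ of length $2^{-k}$, depending on $(a,\xi_1,\dots,\xi_k)$, with $J_0(m)=[0,1]$. Let $\ell_k(m)$ be the average of $\ell(a,m,\cdot)$ over $J_k(m)$. Let $f_k(m)$ be half the difference between its averages over the right and left halves of $J_k(m)$. Then $f_k$ is $\nu_a$-integrable, so we can choose a sign function $s_k$, Borel in $(a,\xi_1,\dots,\xi_k,m)$, with $\int s_kf_k\,d\nu_a=0$. Let $J_{k+1}(m)$ be the right half if $\xi_{k+1}s_k(m)=1$ and the left half otherwise. Then
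\[
\ell_{k+1}=\ell_k+\xi_{k+1}s_kf_k,\qquad\text{so}\qquad\int\ell_k\,d\nu_a=\int\ell_0\,d\nu_a\quad\text{for all }k.
\]
Let $U(a,m,\xi)$ be the point to which the intervals shrink. For fixed $(a,m)$ each choice of a half is fair given the earlier signs, so $U$ is uniform. Dyadic averages converge in $L^1[0,1]$, so $\E|\ell_k(m)-\ell(a,m,U)|\to0$. This expectation is at most $2\int_0^1|\ell(a,m,u)|\,du$. Dominated convergence in $m$ and Fubini's theorem give \eqref{eq:balance}.
\end{proof}

\begin{theorem}\label{thm:law}
In a causal model, let $R$ be the law of $(A,B,M_0)$, let $K_{a,m}$ be the law of $Y_{1,M_0}$ given $(A,M_0)=(a,m)$, and let $H_{a,m}$ be the law of $Y_{1,m}$ given $A=a$.
\begin{enumerate}
\item[(i)] For any mediator, every compatible model yields a feasible triple $(R,K,H)$.
\item[(ii)] For a continuous mediator, every feasible triple arises from a compatible model. The model can be chosen so that $I(\varepsilon;M_0\mid A)$ equals the left side of \eqref{eq:feas}.
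\end{enumerate}
\end{theorem}

\begin{proof}
(i) By (S1), $(A,M_1,Y_{1,M_1})\sim P_1$ and $(B,M_0)\sim P_0$. Hence (S3) and (S4) say exactly that $R\in\cR$. Consider the map
\[
(a,\varepsilon,m)\mapsto\bigl(a,m,y(m,a,\varepsilon)\bigr).
\]
By (S2a), the law of $(A,\varepsilon,M_1)$ lies between $\Gamma^{-1}$ and $\Gamma$ times $\mathrm{law}(A,\varepsilon)\otimes G_1$. The images of these two laws are $P_1$ and $P_A\otimes G_1\otimes H$, so $H\in\cH$. The images of the law of $(A,\varepsilon,M_0)$ and of $\mathrm{law}(A,\varepsilon)\otimes r$ are $R_{AM}\otimes K$ and $R_{AM}\otimes H$. The divergence between the former two laws is $I(\varepsilon;M_0\mid A)$, so data processing gives \eqref{eq:feas}.

(ii) After changes on null sets, choose jointly Borel densities
\[
L_1(a,m,\cdot)=\frac{dF_{a,m}}{dH_{a,m}}\in[\Gamma^{-1},\Gamma],\qquad L_0(a,m,\cdot)=\frac{dK_{a,m}}{dH_{a,m}},\qquad w(a,\cdot)=\frac{dr_a}{dG_1(\cdot\mid a)}.
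\]
Apply Lemma \ref{lem:balance} with $\nu_a=G_1(\cdot\mid a)$ and
\[
\ell(a,m,u)=\Bigl(L_1\bigl(a,m,H_{a,m}^{-1}(u)\bigr),\ w(a,m)\,L_0\bigl(a,m,H_{a,m}^{-1}(u)\bigr)\Bigr).
\]
The right side of \eqref{eq:balance} is $(1,1)$. Draw $A\sim P_A$, take $\varepsilon=\xi$ independent of $A$, and set
\[
Y_{1,m}=H_{A,m}^{-1}\bigl(U(A,m,\xi)\bigr).
\]
Given $A=a$, this has law $H_{a,m}$. By \eqref{eq:balance},
\[
L_1(A,m,Y_{1,m})\,G_1(dm\mid A)\qquad\text{and}\qquad L_0(A,m,Y_{1,m})\,r_A(dm)
\]
are almost surely probability measures. Given $(A,\varepsilon)$, draw $M_1$ and $M_0$ independently from them. For bounded Borel $f$, Fubini's theorem gives
\[
\E f(A,M_0,Y_{1,M_0})=\iint f(a,m,y)L_0(a,m,y)\,H_{a,m}(dy)\,R_{AM}(da,dm)=\int f\,d(R_{AM}\otimes K).
\]
The same calculation gives $(A,M_1,Y_{1,M_1})\sim P_1$. The bounds on $L_1$ give (S2a). Moreover,
\[
I(\varepsilon;M_0\mid A)=\E\log L_0(A,M_0,Y_{1,M_0}),
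\]
which is the left side of \eqref{eq:feas}.

It remains to complete the model. Draw $B$ from $R(db\mid A,M_0)$. Then $(A,B,M_0)\sim R$, so (S3) and (S4) hold. Let $Y_{0,m}$ be the quantile of the observed law of $Y$ given $Z=0$, $(V,C)=B$ and $M=m$, evaluated at a new independent uniform variable. Finally draw $Z$ from $\Pp(Z\mid C)$, independently of the other variables given $C$. This gives (S1) and reproduces both arms.
\end{proof}

Two special cases connect Theorem \ref{thm:law} to earlier work. Take $\Gamma=1$ and $\delta_2=\delta_3=0$, so that $K=H=F$ and $R=R_{AB}\otimes G_0$. If $\delta_4=0$, then $R_{AB}=\pi_0$ and, whenever the means exist,
\[
\E[Y_{1,M_0}\mid A=a]=\iiint y\,F_{a,m}(dy)\,G_0(dm\mid b)\,\pi_0(db\mid a).
\]
This is Theorem 3.2 of \citet{bae}. If $\delta_4=\infty$, then $R_{AB}$ is any coupling given $C$, and we obtain the transport bounds of \citet[Proposition 2]{lb} for $\theta$.

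\subsection{The identified set for the NIE and NDE}

Let $Q=\pi_0\otimes G_0\otimes F$ be the law integrated in the G-formula. In the rest of this section we assume
\begin{equation}\label{eq:mom}
\delta_4<\infty\qquad\text{and}\qquad\int e^{t|y|}\,dQ<\infty\quad\text{for all }t>0.
\end{equation}
The moment condition holds for any bounded outcome. Define $H^+$ by its distribution function,
\[
H^+_{a,m}(y)=\max\bigl\{F_{a,m}(y)/\Gamma,\ 1-\Gamma+\Gamma F_{a,m}(y)\bigr\}.
\]
The right side is a piecewise linear function of $F_{a,m}(y)$ with slopes $\Gamma^{-1}$ and $\Gamma$, so $H^+\in\cH$. Every $H\in\cH$ satisfies $H(y)\ge F(y)/\Gamma$ and $1-H(y)\le\Gamma\{1-F(y)\}$. Thus $H^+$ is the stochastically largest member of $\cH$. By symmetry there is a smallest member $H^-$.

Write $\delta=(\delta_2,\delta_3,\delta_4)$. For $\lambda=(\lambda_2,\lambda_3,\lambda_4)\in(0,\infty)^3$ and a bounded Borel function $\beta(b,m)$, define successively
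\begin{equation}\label{eq:rec}
\begin{aligned}
k(a,m)&=\lambda_2\log\int e^{y/\lambda_2}\,H^+_{a,m}(dy),\\
h(a,b)&=\lambda_3\log\int e^{\{k(a,m)-\beta(b,m)\}/\lambda_3}\,G_0(dm\mid b),\\
g(a)&=\lambda_4\log\int e^{h(a,b)/\lambda_4}\,\pi_0(db\mid a).
\end{aligned}
\end{equation}
Set
\begin{equation}\label{eq:dual}
\theta^+=\inf_{\lambda,\beta}\Bigl\{\lambda\cdot\delta+\int\beta\,dP_0+\int g\,dP_A\Bigr\}.
\end{equation}
Let $\theta^-$ be minus the value of \eqref{eq:dual} computed for the outcome $-Y$. The following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:overlap} and \eqref{eq:mom}. For any mediator, every compatible model has $\theta^-\le\theta\le\theta^+$. For a continuous mediator, the identified set is exactly $[\theta^-,\theta^+]$, with both endpoints attained. The identified set for the pair $(\mathrm{NIE},\mathrm{NDE})$ is then the segment
\[
\bigl\{\bigl(\E[Y_{1,M_1}]-t,\ t-\E[Y_{0,M_0}]\bigr):\theta^-\le t\le\theta^+\bigr\}.
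\]
\end{theorem}

\begin{proof}
Fix $H\in\cH$ and put $Q^H=\pi_0\otimes G_0\otimes H$. Since $Q^H\le\Gamma Q$, the outcome has all exponential moments under $Q^H$. Let $\cW$ be the set of laws $W(da,db,dm,dy)$ with $W_A=P_A$ and $\KL(W\|Q^H)<\infty$. Define $d(W)=(d_2,d_3,d_4)$ by
\[
d_2=\KL(W\|W_{ABM}\otimes H),\quad d_3=\KL(W_{ABM}\|W_{AB}\otimes G_0),\quad d_4=\KL(W_{AB}\|\pi_0).
\]
By the chain rule, $d_2+d_3+d_4=\KL(W\|Q^H)$.

\emph{Step 1: the penalized problem.} Let $k,h,g$ be given by \eqref{eq:rec} with $H$ in place of $H^+$. We claim that
\begin{equation}\label{eq:gibbs}
\max_{W\in\cW}\Bigl\{\int(y-\beta)\,dW-\lambda\cdot d(W)\Bigr\}=\int g\,dP_A.
\end{equation}
For $t\ge1/\lambda_2$, Jensen's inequality gives $e^{\pm tk}\le\int e^{\pm ty}H(dy)$. So $k$ has all exponential moments under $Q^H$, and the same argument applies to $h$ and then $g$. By the entropy inequality, $y,k,h,g$ are integrable under every $W\in\cW$. Define $W^*$ by
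\begin{equation}\label{eq:tilt}
\frac{dW^*}{dQ^H}=e^{(y-k)/\lambda_2}\;e^{(k-\beta-h)/\lambda_3}\;e^{(h-g)/\lambda_4}.
\end{equation}
The three factors are conditional densities of $y$ given $(a,m)$, of $m$ given $(a,b)$, and of $b$ given $a$. Their product is square integrable by H\"older's inequality, so $W^*\in\cW$. Let $d^*(W)$ be defined like $d(W)$, with these three kernels of $W^*$ in place of $H$, $G_0$ and $\pi_0(\cdot\mid a)$. Then
\begin{gather*}
\lambda_2d_2^*=\lambda_2d_2-\int(y-k)\,dW,\qquad\lambda_3d_3^*=\lambda_3d_3-\int(k-\beta-h)\,dW,\\
\lambda_4d_4^*=\lambda_4d_4-\int(h-g)\,dW.
\end{gather*}
Adding these shows that the expression in braces in \eqref{eq:gibbs} equals $\int g\,dP_A-\lambda\cdot d^*(W)$. Since $d^*\ge0$ and $d^*(W^*)=0$, the claim follows.

\emph{Step 2: compactness.} The densities of the laws in $\cW$ with $\KL(W\|Q^H)\le N$ are uniformly integrable. By the Dunford--Pettis theorem, every sequence of such laws has a setwise convergent subsequence. For these laws and every $t>0$,
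\[
\int_{|y|>n}|y|\,dW\le\frac1t\Bigl\{N+\log\int e^{t|y|1\{|y|>n\}}\,dQ^H\Bigr\}.
\]
Letting $n\to\infty$ and then $t\to\infty$ shows that $y$ is uniformly integrable. Hence $\int y\,dW$ converges along the subsequence. Each $d_j$ is convex and setwise lower semicontinuous. To see this, use
\[
\KL(\mu\|\nu)=\sup_{f\text{ bounded}}\Bigl\{\int f\,d\mu-\int(e^f-1)\,d\nu\Bigr\}
\]
and note that both arguments of each $d_j$ are affine and setwise continuous in $W$.

\emph{Step 3: duality.} For $\delta'\in\mathbb R^3$ and $\gamma\in L^1(P_0)$, let
\[
v_H(\delta',\gamma)=\sup\Bigl\{\int y\,dW:\ W\in\cW,\ d(W)\le\delta',\ W_{BM}=\gamma P_0\Bigr\},
\]
with $\sup\emptyset=-\infty$. By Step 2, $v_H$ is concave, upper semicontinuous in norm and never $+\infty$, and the supremum is attained when it is finite. Also $v_H(\delta,1)\ge\int y\,dQ^H>-\infty$. The Fenchel--Moreau theorem, which says that a proper upper semicontinuous concave function on a Banach space equals its biconjugate, gives
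\[
v_H(\delta,1)=\inf_{\lambda\in\mathbb R^3,\ \beta\in L^\infty(P_0)}\Bigl[\lambda\cdot\delta+\int\beta\,dP_0+\sup_{\delta',\gamma}\Bigl\{v_H(\delta',\gamma)-\lambda\cdot\delta'-\int\beta\gamma\,dP_0\Bigr\}\Bigr].
\]
The inner supremum is infinite if some $\lambda_j<0$. Otherwise it is the supremum over $\cW$ of the expression in braces in \eqref{eq:gibbs}, because every $W\in\cW$ has $W_{BM}\ll P_0$. Adding $\eta>0$ to each $\lambda_j$ raises the square bracket by at most $\eta(\delta_2+\delta_3+\delta_4)$, so we may take all $\lambda_j>0$. By Step 1, $v_H(\delta,1)$ equals \eqref{eq:dual} with $H$ in place of $H^+$. The recursion \eqref{eq:rec} is increasing in $H$ for the stochastic order. Therefore
\[
v_H(\delta,1)\le v_{H^+}(\delta,1)=\theta^+.
\]

\emph{Step 4: validity and sharpness.} By Theorem \ref{thm:law}(i), a compatible model yields $H\in\cH$ and $W=R\otimes K\in\cW$ with $d(W)\le\delta$ and $W_{BM}=P_0$. Thus $Y_{1,M_0}$ is integrable and $\theta=\int y\,dW\le\theta^+$. The lower bound follows by changing the sign of $Y$.

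Conversely, let $W\in\cW$ satisfy $d(W)\le\delta$ and $W_{BM}=P_0$. Put $R=W_{ABM}$, and let $K$ be the law of $y$ given $(a,m)$ under $W$. By data processing, the left side of \eqref{eq:feas} is at most $d_2(W)$, so $(R,K,H)$ is feasible. For a continuous mediator, Theorem \ref{thm:law}(ii) gives a compatible model with $\theta=\int y\,dW$.

For fixed $H$, these laws $W$ form a convex set containing $Q^H$. Taking $H=H^+$ gives every value in $[\int y\,dQ^{H^+},\theta^+]$. Taking $H=H^-$ gives every value in $[\theta^-,\int y\,dQ^{H^-}]$. The values in between come from $W=Q^H$ with $H$ a convex combination of $H^-$ and $H^+$.
\end{proof}

No constraint qualification was used, so any of the $\delta_j$ may be zero. For example, $\Gamma=1$ and $\delta_3=\delta_4=0$ isolate the cross-world part of mediator ignorability.

The response curves built in Lemma \ref{lem:balance} are irregular. The next result shows, for $\Gamma=1$, that the width of the interval does not come from this irregularity.

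\begin{proposition}\label{prop:smooth}
Assume \eqref{eq:overlap} and \eqref{eq:mom}. Let $\Gamma=1$ and let the mediator be continuous with values in $\mathbb R^p$. Suppose that $(m,u)\mapsto F^{-1}_{a,m}(u)$ is of class $C^j$ on $\mathbb R^p\times(0,1)$ for each $a$, where $0\le j\le\infty$. Then $\theta^-$ and $\theta^+$ remain the infimum and supremum of $\theta$ over compatible models whose curves $m\mapsto Y_{1,m}$ are of class $C^j$.
\end{proposition}

\begin{proof}
Let $(R,K,F)$ be a feasible triple. We approximate its mean. If $\delta_2=0$, take $Y_{1,m}=F^{-1}_{A,m}(\varepsilon)$ with an independent uniform $\varepsilon$.

Suppose $\delta_2>0$, and let $L_0=dK/dF$. The densities $L_0\wedge N+1-\int(L_0\wedge N)\,dF$ are at most $L_0+1$ and converge to $L_0$. By dominated convergence, their means and divergences converge to those of $K$. Mixing with a small multiple of $F$ then lets us assume that $L_0\le N$ for some $N$ and that \eqref{eq:feas} is strict.

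Let $\varepsilon=(X_m)$ be a centered stationary Gaussian field, independent of $A$, with unit variance, smooth paths and covariance zero beyond distance one. White noise convolved with a smooth bump is such a field. With $\Phi$ the standard normal distribution function, put
\[
Y_{1,m}=F^{-1}_{A,m}\bigl(\Phi(X_{nm})\bigr),\qquad L(m)=L_0(A,m,Y_{1,m}),\qquad S=\int L(m)\,r_A(dm).
\]
Then $\E[S\mid A]=1$. Since $r_A$ is nonatomic,
\[
\mathrm{Var}(S\mid A)\le N^2(r_A\times r_A)\{|m-m'|\le1/n\}\to0\quad\text{as }n\to\infty.
\]
Let $\eta=\E[(S-1)_+\mid A]=\E[(1-S)_+\mid A]$ and $D(m)=\E[L(m)\{1-1/(S\vee1)\}\mid A]$. Then $D\le N\eta$ and $\int D\,dr_A=\eta$. With $0/0=0$, define
\[
\widetilde L(m)=\frac{L(m)}{S\vee1}+(1-S)_+\frac{D(m)}{\eta}.
\]
It satisfies $\int\widetilde L\,dr_A=1$, $\E[\widetilde L(m)\mid A]=1$, $0\le\widetilde L\le2N$ and $|\widetilde L-L|\le N|S-1|$.

Given $(A,\varepsilon)$, draw $M_0$ from $\widetilde L\,dr_A$ and $M_1$ from $G_1(\cdot\mid A)$. Complete the model as in Theorem \ref{thm:law}. By bounded convergence, $I(\varepsilon;M_0\mid A)=\E\int\widetilde L\log\widetilde L\,dr_A$ tends to the left side of \eqref{eq:feas}, so the model is compatible for large $n$. Since $y$ is integrable under $R\otimes F$, we also have $\theta\to\int y\,d(R\otimes K)$.
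\end{proof}

\subsection{Mediators with atoms}

It is natural to ask whether $[\theta^-,\theta^+]$ is sharp for every mediator. It is not. We first give the exact upper bound in general; the lower bound follows by changing the sign of $Y$.

For $R\in\cR$, call nonnegative Borel functions $\ell_0(a,m,t)$ and $\ell_1(a,m,t)$, with $t\in[0,1]$, \emph{admissible} if the following hold:
\begin{itemize}
\item for almost every $a$, the measure $\ell_0\,r_a(dm)\,dt$ has marginals $r_a$ and $dt$, and the measure $\ell_1\,G_1(dm\mid a)\,dt$ has marginals $G_1(\cdot\mid a)$ and $dt$;
\item $\Gamma^{-1}\le\ell_1\le\Gamma$ and $\iint\ell_0\log\ell_0\,dt\,dR\le\delta_2$.
\end{itemize}
Let $q_{a,m}$ be the quantile function of $t\mapsto\ell_0/\ell_1$ under the probability measure $\ell_1(a,m,t)\,dt$.

\begin{proposition}\label{prop:general}
Assume \eqref{eq:overlap} and \eqref{eq:mom}. For any mediator, the supremum of $\theta$ over compatible models equals
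\begin{equation}\label{eq:general}
\sup_{R\in\cR}\ \sup_{(\ell_0,\ell_1)\text{ admissible}}\ \iint_0^1F^{-1}_{a,m}(u)\,q_{a,m}(u)\,du\,dR.
\end{equation}
\end{proposition}

\begin{proof}
Given $R$ and an admissible pair, draw $A\sim P_A$ and let $\varepsilon=(T,T')$ be uniform on the unit square, independent of $A$. Draw $M_0$ from $\ell_0(A,m,T)\,r_A(dm)$ and $M_1$ from $\ell_1(A,m,T)\,G_1(dm\mid A)$. For fixed $(a,m)$, let $X=\ell_0/\ell_1$, let $J$ be its distribution function under $\ell_1\,dt$, and put
\[
U=J(X-)+T'\{J(X)-J(X-)\}.
\]
Under $\ell_1\,dt\,dt'$, the variable $U$ is uniform and $X=q_{a,m}(U)$ almost surely. Set $Y_{1,m}=F^{-1}_{A,m}(U)$ and complete the model as in Theorem \ref{thm:law}. It is compatible, and its $\theta$ is the integral in \eqref{eq:general}. In particular, that integral converges absolutely.

Conversely, take a compatible model. Choose a Borel map $e(a,t)$ that sends a uniform $t$ to the law of $\varepsilon$ given $A=a$. Let $\ell_0$ and $\ell_1$ be the densities of $M_0$ and $M_1$ given $(A,\varepsilon)=(a,e(a,t))$, relative to $r_a$ and $G_1(\cdot\mid a)$. They are admissible by (S2a) and (S2b). The function $\tilde y(t)=y(m,a,e(a,t))$ has law $F_{a,m}$ under $\ell_1\,dt$, and
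\[
\theta=\iint\tilde y\,(\ell_0/\ell_1)\,\ell_1\,dt\,dR.
\]
The Hardy--Littlewood rearrangement inequality bounds the inner integral by $\int_0^1F^{-1}_{a,m}q_{a,m}\,du$.
\end{proof}

For a binary mediator and $\Gamma=1$, the inner problem involves only the function $S(a,t)=r_a(\{1\})\,\ell_0(a,1,t)\in[0,1]$, which may be taken nondecreasing in $t$. The objective in \eqref{eq:general} is then linear in $S$:
\[
\iint_0^1\bigl[S(a,u)F^{-1}_{a,1}(u)+\{1-S(a,u)\}F^{-1}_{a,0}(1-u)\bigr]\,du\,P_A(da).
\]
With many categories, exact evaluation is hard. Our reduction uses the connection between mixability and partition problems, for which see \citet{haus}.

\begin{proposition}\label{prop:hard}
Let $V$ and $C$ be constant, $\Gamma=1$ and $\delta_2=\frac34\log3-\log2$. In both arms, let $M$ take the values $1,\dots,n$ with positive rational probabilities $p_m$, and let $Y$ be Bernoulli$(1/2)$ independent of $M$. Then $\theta^+=3/4$. The sharp upper bound equals $3/4$ if and only if $\sum_{m\in J}p_m=1/2$ for some set $J$. Deciding whether $\theta^+$ is sharp is therefore NP-hard.
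\end{proposition}

\begin{proof}
The number $\delta_2$ is the divergence of Bernoulli$(3/4)$ from Bernoulli$(1/2)$. Step 3 above and convexity of $\KL$ give $\theta^+=3/4$. Since $\Gamma=1$, each $Y_{1,m}$ is Bernoulli$(1/2)$. Replacing $\varepsilon$ by $(Y_{1,m})_m\in\{0,1\}^n$ preserves compatibility. The possible laws of $(\varepsilon,M_0)$ then form a compact set, so the sharp upper bound is attained.

Suppose $\theta=3/4$. The statistic $Y_{1,m}$ is Bernoulli$(3/4)$ under the law of $(\varepsilon,M_0)$ and Bernoulli$(1/2)$ under the product of its marginals. Since $I(\varepsilon;M_0)\le\delta_2$, equality holds in the data processing inequality. The likelihood ratio of the two laws is thus a function of the statistic, namely $1/2+Y_{1,m}$. Summing the probabilities of $M_0$ given $\varepsilon$ yields $\sum_mp_mY_{1,m}=1/2$ almost surely, and this provides $J$.

Conversely, given $J$, let a fair coin $\varepsilon$ decide whether $(Y_{1,m})_m$ is the indicator of $J$ or of its complement. Put $\Pp(M_0=m\mid\varepsilon)=p_m(1/2+Y_{1,m})$ and draw $M_1$ independently. Then $M_0$ has law $p$, $I(\varepsilon;M_0)=\delta_2$ and $\theta=3/4$. Deciding whether $J$ exists is the NP-complete partition problem \citep{karp}.
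\end{proof}

\section{Posterior Computation}\label{sec:post}

The bounds are functionals of the observed data distribution, so they can be computed after the sampler has run. Consider a truncated EDPM with normal linear kernels for $Y$, $M$ and $V$, and normal or Bernoulli kernels for $C$. Each draw has a continuous mediator with a positive density, so \eqref{eq:overlap} holds. The moment condition in \eqref{eq:mom} also holds, because there are finitely many linear regressions and their regressors have Gaussian tails.

For each draw, (1) form $G_0$, $H^+$ and $\pi_0$, (2) evaluate the three integrals in \eqref{eq:rec}, (3) minimize \eqref{eq:dual}, and (4) repeat with $-Y$. By \eqref{eq:gibbs}, the objective is a supremum of affine functions of $(\lambda,\beta)$, so step (3) is a convex problem. Every choice of $(\lambda,\beta)$ gives a valid bound. Restricting $\beta$ to a finite basis, or stopping early, can therefore only widen the interval.

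There is also a simple check of optimality. Suppose the law $W^*$ in \eqref{eq:tilt}, with $H=H^+$, has $W^*_{BM}=P_0$ and $d(W^*)=\delta$. Then \eqref{eq:gibbs} shows that the objective equals $\int y\,dW^*$. This value is both an upper and a lower bound for $\theta^+$, so the minimum has been reached.

\section{A Normal Model}\label{sec:normal}

Suppose there are no baseline confounders. Let $V_1$ be standard normal, and let $(V_0,M_0)$ be standard bivariate normal with correlation $\alpha\in(-1,1)$. Let $M_1$ given $V_1$ be nondegenerate normal, and let
\[
F_{v,m}=N(\omega_0+\omega_1m+\omega_2v+\omega_3mv,\ \sigma^2),\qquad\sigma>0.
\]
Take $\pi_0$ to be the Gaussian copula with correlation $\rho\in(-1,1)$. We allow $\delta_4=\infty$ and do not assume \eqref{eq:mom}. With $z_\Gamma=\Phi^{-1}\{\Gamma/(1+\Gamma)\}$, define
\begin{align*}
\kappa&=\inf_{t>0}\frac1t\Bigl[\delta_2+\frac{t^2}2+\log\bigl\{\Gamma^{-1}\Phi(z_\Gamma-t)+\Gamma\,\Phi(t-z_\Gamma)\bigr\}\Bigr],\\
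\Delta(s)&=\frac12\log\frac{1-\rho^2}{1-s^2}+\frac{\rho(\rho-s)}{1-\rho^2},\qquad\Delta(\pm1)=\infty,\\
\mathcal X&=\Bigl\{\alpha s+\tau\sqrt{(1-\alpha^2)(1-s^2)}:\ |s|\le1,\ \Delta(s)\le\delta_4,\ \tau^2\le1-e^{-2\delta_3}\Bigr\}.
\end{align*}

\begin{corollary}\label{cor:normal}
In this model the identified set for $\theta$ is $\omega_0+\omega_3\mathcal X+[-\sigma\kappa,\sigma\kappa]$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:law}, we range over feasible triples. Each has $\theta=\omega_0+\omega_3\E[V_1M_0]+\sigma\E[e]$, where $e$ is the standardized residual of $Y_{1,M_0}$ from the observed regression.

Fix $R$ and express $K$ and $H$ on the scale of $e$. Averaging them over $R$ preserves $\E[e]$ and the $\Gamma$ bounds, and does not increase the divergence. So it suffices to consider kernels that do not depend on $(a,m)$. The proof of Theorem \ref{thm:main}, applied with one-point spaces for $a,b,m$ and $F=N(0,1)$, shows that their means fill $[-\kappa,\kappa]$. Here we use that $H^+$ has density $\Gamma^{-1}$ below $z_\Gamma$ and $\Gamma$ above it, relative to $N(0,1)$. This range does not depend on $R$.

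It remains to show that $\E[V_1M_0]$ ranges over $\mathcal X$. Let $s=\E[V_0V_1]$. If $|s|=1$, then $\delta_4=\infty$ and $\E[V_1M_0]=\alpha s$, and the law with $V_1=sV_0$ belongs to $\cR$. Otherwise,
\[
\E[V_1M_0]=\alpha s+\tau\sqrt{(1-\alpha^2)(1-s^2)},
\]
where $\tau$ is the partial correlation of $V_1$ and $M_0$ given $V_0$. Since $\delta_3<\infty$, we have $|\tau|<1$. For a normal reference law, the divergence at given first and second moments is smallest at the normal law. The same holds for a conditional divergence from a normal linear regression. Hence
\[
\KL(R_{AB}\|\pi_0)\ge\Delta(s),\qquad\KL(R\|R_{AB}\otimes G_0)\ge-\tfrac12\log(1-\tau^2),
\]
with equality in both for the trivariate normal law. This gives exactly $\mathcal X$.
\end{proof}

When $\Gamma=1$, we have $\kappa=\sqrt{2\delta_2}$. If also $\omega_3=0$, the identified set is $\omega_0\pm\sigma\sqrt{2\delta_2}$ for all $\rho$, $\delta_3$ and $\delta_4$. A sensitivity analysis in $\rho$ is then perfectly flat, and the transport bounds collapse to a point. Yet an NIE of size $0.1\sigma$ is removed by $\delta_2=0.005$, which corresponds to about one percent of explained variance in (S2b). Insensitivity to the copula therefore does not show that a mediation finding is robust.

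\section{Discussion}\label{sec:disc}

This article extended the identification theorem of \citet{bae} to a model in which mediator ignorability, cross-world independence and the copula may all fail by specified amounts. For continuous mediators we characterized the compatible distributions of the cross-world outcome and obtained the exact identified set for the NDE and NIE. The results cover several post-treatment confounders and several mediators, when each group is treated as one vector.

Some limitations remain. For mediators with atoms, the exact bound \eqref{eq:general} is variational. Proposition \ref{prop:hard} shows that exact evaluation is NP-hard, but it does not exclude efficient approximation. When $\delta_4=\infty$, Theorem \ref{thm:law} still describes the identified set, but we proved the dual formula only for finite $\delta_4$. Proposition \ref{prop:smooth} is limited to $\Gamma=1$, and quantitative restrictions on the response curve, such as a known Lipschitz constant, could narrow the interval. Finally, our results concern identification. The frequentist behavior of posterior intervals for $\theta^-$ and $\theta^+$ is left for future work.

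\begin{thebibliography}{99}\small

\bibitem[Aliprantis and Border(2006)]{ab}
Aliprantis, C. D. and Border, K. C. (2006). \emph{Infinite Dimensional Analysis}, 3rd ed. Springer.

\bibitem[Avin et al.(2005)]{avin}
Avin, C., Shpitser, I. and Pearl, J. (2005). Identifiability of path-specific effects. \emph{Proceedings of IJCAI}.

\bibitem[Bae et al.(2023)]{bae}
Bae, W., Daniels, M. J. and Perri, M. G. (2023). A Bayesian non-parametric approach for causal mediation with a post-treatment confounder. arXiv:2305.05017.

\bibitem[Christensen and Connault(2023)]{cc}
Christensen, T. and Connault, B. (2023). Counterfactual sensitivity and robustness. \emph{Econometrica} 91.

\bibitem[Csisz\'ar(1975)]{csiszar}
Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{Annals of Probability} 3.

\bibitem[Ding and VanderWeele(2016)]{dv}
Ding, P. and VanderWeele, T. J. (2016). Sharp sensitivity bounds for mediation under unmeasured mediator-outcome confounding. \emph{Biometrika} 103.

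\bibitem[Dorn and Guo(2023)]{dg}
Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{Journal of the American Statistical Association} 118.

\bibitem[Dvoretzky et al.(1951)]{dww}
Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Annals of Mathematical Statistics} 22.

\bibitem[Frauen et al.(2023)]{frauen}
Frauen, D., Melnychuk, V. and Feuerriegel, S. (2023). Sharp bounds for generalized causal sensitivity analysis. arXiv:2305.16988.

\bibitem[Gill and Robins(2001)]{gr}
Gill, R. D. and Robins, J. M. (2001). Causal inference for complex longitudinal data: the continuous case. \emph{Annals of Statistics} 29.

\bibitem[Haus(2015)]{haus}
Haus, U.-U. (2015). Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. \emph{Operations Research Letters} 43.

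\bibitem[Hobby and Rice(1965)]{hr}
Hobby, C. R. and Rice, J. R. (1965). A moment problem in $L_1$ approximation. \emph{Proceedings of the American Mathematical Society} 16.

\bibitem[Hong et al.(2023)]{hong}
Hong, G., Yang, F. and Qin, X. (2023). Posttreatment confounding in causal mediation studies: a cutting-edge problem and a novel solution via sensitivity analysis. \emph{Biometrics} 79.

\bibitem[Imai et al.(2010)]{imai}
Imai, K., Keele, L. and Yamamoto, T. (2010). Identification, inference and sensitivity analysis for causal mediation effects. \emph{Statistical Science} 25.

\bibitem[Jin et al.(2022)]{jin}
Jin, Y., Ren, Z. and Zhou, Z. (2022). Sensitivity analysis under the $f$-sensitivity models: a distributional robustness perspective. arXiv:2203.04373.

\bibitem[Karp(1972)]{karp}
Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}. Plenum.

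\bibitem[Levis and Bonvini(2026)]{lb}
Levis, A. W. and Bonvini, M. (2026). Sharp mediation analysis with recanting witnesses. arXiv:2612.15458.

\bibitem[Miles et al.(2017)]{miles}
Miles, C., Kanki, P., Meloni, S. and Tchetgen Tchetgen, E. (2017). On partial identification of the natural indirect effect. \emph{Journal of Causal Inference} 5.

\bibitem[Ohnishi and Li(2026)]{ol}
Ohnishi, Y. and Li, F. (2026). Sensitivity analysis for causal mediation: bridge score, sharp sensitivity bounds, and calibration. arXiv:2605.18724.

\bibitem[Pearl(2001)]{pearl}
Pearl, J. (2001). Direct and indirect effects. \emph{Proceedings of UAI}.

\bibitem[Robins and Greenland(1992)]{rg}
Robins, J. M. and Greenland, S. (1992). Identifiability and exchangeability for direct and indirect effects. \emph{Epidemiology} 3.

\bibitem[Robins and Richardson(2010)]{rr}
Robins, J. M. and Richardson, T. S. (2010). Alternative graphical causal models and the identification of direct effects. In \emph{Causality and Psychopathology}. Oxford University Press.

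\bibitem[Tan(2006)]{tan}
Tan, Z. (2006). A distributional approach for causal inference using propensity scores. \emph{Journal of the American Statistical Association} 101.

\bibitem[Tchetgen Tchetgen and VanderWeele(2014)]{tv}
Tchetgen Tchetgen, E. J. and VanderWeele, T. J. (2014). Identification of natural direct effects when a confounder of the mediator is directly affected by exposure. \emph{Epidemiology} 25.

\bibitem[Wang and Wang(2016)]{ww}
Wang, B. and Wang, R. (2016). Joint mixability. \emph{Mathematics of Operations Research} 41.

\bibitem[Zhang and Daniels(2026)]{zd}
Zhang, Y. and Daniels, M. J. (2026). A case study of causal mediation using Bayesian nonparametrics and semiparametric corrections. arXiv:2606.20148.

\end{thebibliography}
\end{document}
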